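\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sy}[2]{\langle #1,#2\rangle}

\title[A convolution on the cubic cover]{A convolution on the cubic cover of $GL_2$ and the zeros of automorphic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\pi$ be a cuspidal automorphic representation of $GL_2$ over $\mathbb{Q}(\sqrt{-3})$ whose central character has finite order. We prove that a weak form of the density hypothesis for sextic twists implies that $L(s,\pi)$ has no zeros in a half-plane $\re s>1-\delta$. This applies to holomorphic and Maass cusp forms over $\mathbb{Q}$. The proof rests on an unconditional functional equation for the convolution of a cusp form with the cubic theta function, twisted by a sextic residue symbol whose modulus need not be squarefree.
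\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Much of what is known about automorphic $L$-functions comes from Rankin--Selberg integrals. Most of these integrals unfold to a unique model, but Piatetski-Shapiro and Rallis \cite{PS-R} showed that uniqueness is not necessary. On covering groups it usually fails \cite{K-P}, and yet Kaplan \cite{K} and Liu \cite{L} have found integrals on covers that represent $L$-functions. In the integral of \cite{L}, a cusp form on a cover of $SL_2$ is paired with a theta series and an Eisenstein series. Integrals of this kind give information on continuation and poles. They do not usually give information on zeros inside the critical strip.

It has recently become clear that covers can also control zeros. The preprints \cite{O1,O2} use the cubic theta function to prove the quasi-Riemann hypothesis, that is, the existence of a zero-free half-plane $\re s>1-\delta$, for Dirichlet $L$-functions and for Hecke $L$-functions of finite order over $F=\mathbb{Q}(\sqrt{-3})$. The value $\delta=1/8$ of \cite{O1} is refined in \cite{BL,X-S}. We know of no such half-plane for a non-dihedral Maass form of level one, or for Ramanujan's $\Delta$. Criteria for automorphic $L$-functions, and the extension of the method to $GL_2$, are also discussed in the recent preprint \cite{C}, of which we have seen only a part.

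In this paper, we use the convolution of a linear cusp form with the cubic theta function to reduce the quasi-Riemann hypothesis for $GL_2$ to a zero density estimate. Let $\pi$ be a cuspidal representation of $GL_2$ over $F$. There are $Q^{1+o(1)}$ Hecke characters $\chi$ with $\chi^6=1$ and conductor of norm at most $Q$. The density hypothesis predicts that, at bounded height, at most $Q^{2(1-\sigma)+\varepsilon}$ of the functions $L(s,\pi\otimes\chi)$ vanish somewhere in $\re s\geq\sigma$. Our main result, Theorem~\ref{thm:main}, states that the weaker bound
\begin{equation}\label{eq:intro}
Q^{2(1-\sigma)+\frac16-\kappa},\qquad 0<\kappa\leq\tfrac1{20},
\end{equation}
assumed for certain fixed twists of $\pi$, implies that $L(s,\pi)\neq0$ for $\re s>1-\kappa^2/4$. The hypothesis \eqref{eq:intro} allows $Q^{1/6-\kappa}$ exceptions arbitrarily close to the line $\re s=1$, so on its face it says nothing about an individual $L$-function. No case of the Ramanujan conjecture is assumed.

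We now describe the argument. Let $\lambda(n)$ be the Hecke eigenvalues of a suitable twist of $\pi$, let $g(1,n)$ be the normalized cubic Gauss sum, and let $N$ be the norm. The object of study is a Dirichlet series
\begin{equation}\label{eq:introR}
R(z,h)=\sum_n\lambda(n)\,\overline{g(1,n)}\,\Big(\frac nh\Big)_6^{-1}Nn^{-1/2-z}+\cdots,
\end{equation}
where the dots stand for terms in which $n$ is not squarefree. Apart from local corrections, it is the series obtained by unfolding the integral of a cusp form against the cubic theta function and an Eisenstein series on the cubic cover (compare \cite{G-J-R}). It has no Euler product. Theorem~\ref{thm:fe} states that, for every $h$, it has a functional equation $z\mapsto-z$ with conductor exactly $Nh^4$, whose root number is a Hecke character of $h$.

Now sum the coefficients of \eqref{eq:introR} over $Nn\approx K^2$ and $Nh\approx K$. Poisson summation in $h$ produces a sextic Gauss sum, and its product with $\overline{g(1,n)}$ is essentially the M\"obius function. So we obtain the coefficients of $1/L(s,\pi\otimes\chi_u)$, summed over $Nu\ll K$, where $\chi_u=(u/\cdot)_6$. Each of the $K^{1/6}$ sixth powers $u$ contributes $1/L(s,\pi)$. This identity of Gauss sums and this use of sixth powers are the ideas of \cite{O1,O2}. A zero of $L(s,\pi)$ near the line $\re s=1$ then contributes about $K^{2+1/6}$, while a twist whose zeros lie in $\re s\leq\sigma$ contributes at most about $K^{2\sigma}$. This explains the exponent in \eqref{eq:intro}. By Theorem~\ref{thm:fe}, the sum is equal to a second sum of the same shape and length, in which the root number makes the sixth powers cancel. Hence the contribution of the zero cannot be there.

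The main new difficulty is the size of the conductor. In \cite{O1,O2} the conductor is $Nh^2$, and an upper bound for the dual sum is enough. With conductor $Nh^4$ we must sum over $h$ a second time, after the functional equation. For this the functional equation has to be exact for all $h$, and not only for squarefree $h$. We obtain it by realizing $R(z,h)$ as a residue of a double Dirichlet series. Series of this type, and their relation to theta functions, go back to Brubaker, Friedberg and Hoffstein \cite{B-F-H} and to Brubaker, Bucur, Chinta, Frechette and Hoffstein \cite{B+}. In looking for the functional equation we were guided by the Weyl groupoids of Sawin and Whitehead \cite{S-W}.

Let us be clear about what is not proved. Theorem~\ref{thm:fe} and Corollary~\ref{cor:many} are unconditional, but we do not prove \eqref{eq:intro}, so the zero-free half-plane remains conditional. For a family of degree two with a perfect large sieve, Ingham's method gives the exponent $4(1-\sigma)/(3-2\sigma)$. This exceeds $2(1-\sigma)$ by at most $3-2\sqrt2=0.1715\ldots$, and so it narrowly misses \eqref{eq:intro}. Moreover, the large sieve for characters of higher order is not perfect \cite{dF,dF-D-H}. We do not use the results of \cite{O1,O2}.

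Section~\ref{sec:prelim} fixes the notation and states the known functional equations that we need. Section~\ref{sec:main} states the theorems, and Section~\ref{sec:fe} proves the functional equation. In Section~\ref{sec:L} we sum over $h$ and prove Theorem~\ref{thm:main}. Two local computations are postponed to Sections~\ref{sec:local} and~\ref{sec:euler}.

\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{General Notations}
Let $F=\mathbb{Q}(\sqrt{-3})$ and $e(x)=\exp(2\pi i(x+\bar x))$. Fix a finite set $S$ of places which contains the archimedean place and the places above $6$. Every ideal prime to $S$ has a unique generator congruent to $1$ modulo $3$. Let $\cN$ be the set of these generators and $\cG$ the group generated by $\cN$. The letter $p$ denotes a prime of $\cN$, we put $q=Np$, and $n_p$ is the exponent of $p$ in $n\in\cG$.

The letters $\xi,\eta,\omega,\nu$ denote unitary Hecke characters unramified outside $S$, viewed as characters of $\cG$. Let $\cX$ be the finite group of those with $\eta^3=1$. Put $\alpha(n)=n/|n|$. We call $\xi$ \emph{angular} if $\xi\alpha^{-k}$ has finite order for some integer $k\neq0$. A function of one or more variables in $\cG$ is \emph{periodic} if it factors through a ray class group of modulus supported in $S$. If the function depends on a complex parameter, the modulus does not. A function of a complex variable is \emph{moderate} in an open half-plane, or in $\mathbb{C}$, if it is holomorphic there and has polynomial growth in each closed vertical strip contained in it.

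Using the sextic residue symbol, define a bicharacter of $\cG$ by
\begin{equation*}
\sy ab=\prod_{p\neq p'}\Big(\frac{p}{p'}\Big)_6^{a_pb_{p'}}.
\end{equation*}
It is equal to $(a/b)_6$ when $a$ and $b$ are coprime. By cubic reciprocity, $\sy ab^2=\sy ba^2$. Let $W(n)=Nn^{-1/2}\sum_{x\bmod n}e(x^2/n)$. By quadratic reciprocity in the form of \cite[Chapter VIII]{He}, $W$ is periodic of absolute value $1$, and $[a,b]=W(ab)/(W(a)W(b))$ is a bicharacter with values $\pm1$, equal to $(a/b)_2(b/a)_2$ on coprime pairs. Therefore
\begin{equation}\label{eq:recip}
\sy ab=[a,b]\,\sy ba\prod_p[p,p]^{a_pb_p},\qquad \sy aa^3\prod_pW(p^{a_p})=W(a).
\end{equation}

For $6\nmid j$ put $G_j=G_j(p)=q^{-1/2}\sum_{x\bmod p}(x/p)_6^j\,e(x/p)$. Then $G_3=W(p)$, $G_{-2}=\overline{G_2}$ and $G_2^3=-\alpha(p)$ \cite{HB-P}. The Hasse--Davenport relation reads $G_{-1}G_2=(2/p)_3G_{-2}G_3$. Hence
\begin{equation}\label{eq:mobius}
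\overline{G_2}\,G_{-1}/G_3=-\nu(p),\qquad\text{where }\nu(n)=(2/n)_3\,\overline{\alpha(n)}.
\end{equation}
For $m,c\in\cN$ let $g(m,c)=Nc^{-1/2}\sum_{x\bmod c}(x/c)_3\,e(mx/c)$. By the Chinese remainder theorem,
\begin{equation}\label{eq:gauss}
g(m,c)=\sy cc^2\sy mc^{-2}\prod_pg(p^{m_p},p^{c_p}).
\end{equation}
Here $g(p^k,1)=1$, and for $l\geq1$
\begin{equation}\label{eq:gausslocal}
g(p^k,p^l)=\begin{cases}q^{(l-1)/2}G_{2l}&k=l-1,\ 3\nmid l,\\ -q^{l/2-1}&k=l-1,\ 3\mid l,\\ q^{l/2}(1-q^{-1})&k\geq l,\ 3\mid l,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The Functional Equations for $GL_1$ and $GL_2$}\label{sec:linear}
Let $\pi$ be a unitary cuspidal representation of $GL_k$ over $F$, $k=1,2$, unramified outside $S$, with central character $\omega$ and Satake parameters $\beta_i$ at $p$. Put
\begin{gather*}
L_p(X)=\prod_i(1-\beta_iq^{-1/2}X)^{-1},\qquad \tilde L_p(X)=\prod_i(1-\beta_i^{-1}q^{-1/2}X)^{-1},\\
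\gamma_{p,j}(X)=\begin{cases}\tilde L_p(X^{-1})/L_p(X)&6\mid j,\\ \omega(p)(G_jX)^k&6\nmid j.\end{cases}
\end{gather*}
Put $\vartheta=0$ if $k=1$ and $\vartheta=7/64$ if $k=2$. At every place the exponents of $\pi$ are bounded by $\vartheta$ \cite{Bl-Br}. In particular $q^{-\vartheta}\leq|\beta_i|\leq q^{\vartheta}$. For $k=2$ we write $\lambda(n)$ for the Hecke eigenvalues. By Rankin--Selberg theory, $\sum_p|\lambda(p)|^2q^{-1-\varepsilon}<\infty$.

For $d\in\cG$ let $\psi_d$ be the Hecke character with $\psi_d(n)=\sy nd$ for $n$ prime to $d$. Its component at $p$ is $(\cdot/p)_6^{-d_p}$ on units, and by the product formula it takes the value $\sy pd$ at $p$. So the gamma factor of $\pi\otimes\psi_d$ at $p$, evaluated at $\frac12+x$, is $\gamma_{p,d_p}(X_p)$, where $X_p=\sy pd\,q^{-x}$. The functional equation \cite{J-L,Ta} can therefore be written as follows. If $f_p$ are rational functions with $f_p=L_p$ for almost all $p$, then
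\begin{equation}\label{eq:linearfe}
\prod_pf_p(X_p)=\gamma_S(x,d)\prod_pf_p(X_p)\,\gamma_{p,d_p}(X_p).
\end{equation}
The left product converges for $\re x$ large, the right product for $-\re x$ large, and both are continued meromorphically.

The factor $\gamma_S(x,d)$ is the product of the gamma factors at the places in $S$. It is moderate for $\re x<\frac12-\vartheta$, and its inverse is moderate for $\re x>-\frac12+\vartheta$. By \eqref{eq:recip}, $\psi_d$ is the product of $[\cdot,d]$ and the Kummer character $\chi_d=(d/\cdot)_6$, whose components are Hilbert symbols. Hence $\gamma_S(x,d)$ is periodic in $d$. Moreover $\gamma_S(x,dc^2)$ depends on $c$ only through its classes modulo cubes at the places of $S$, so it is a linear combination of the values $\eta(c)$, $\eta\in\cX$.

\subsection{The Kubota Series}
Put $g^+=g$ and $g^-=\bar g$. The Whittaker coefficients of the Eisenstein series on the cubic cover of $GL_2$ are the series
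\begin{equation*}
D^\pm(y,m,\xi)=L^S(1+3y,\xi^3)\sum_{c\in\cN}\xi(c)\,g^\pm(m,c)\,Nc^{-1/2-y},\qquad m\in\cN.
\end{equation*}
Let $\tau_p(j)$ be $1$, $\overline{G_2}\,q^{-1/6}$, $0$ for $j\equiv0,1,2\pmod3$ respectively. The following results are due to Kubota and Patterson. See \cite{P1,HB-P} for the field $F$, and \cite[\S II.3]{K-P}, \cite{P2,Br-Bu} for general $S$ and $\xi$.

\begin{proposition}\label{prop:kubota}
Let $\xi$ be angular or belong to $\cX$.

{\rm(i)} If $\xi$ is angular, $D^\pm(y,m,\xi)$ is entire. Otherwise it becomes entire after multiplication by $y(9y^2-1)$. In each vertical strip this entire function is $O\big(Nm^{2+\max(0,-\re y)}(1+|y|)^{C}\big)$ for some $C$.

{\rm(ii)} There are meromorphic functions $C_{\eta_1,\eta_2}(y)$, independent of $m$ and moderate for $\re y<0$, such that
\begin{equation*}
D^\pm(y,m,\xi)=\sum_{\eta_1,\eta_2\in\cX}C_{\eta_1,\eta_2}(y)\,(\xi\eta_1)(m)\,Nm^{-y}\,D^\pm(-y,m,\bar\xi\eta_2).
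\end{equation*}

{\rm(iii)} There are constants $\rho_\eta$, with $\rho_1\neq0$, such that for $\eta\in\cX$ and all $m,h\in\cN$
\begin{equation*}
\Res_{y=1/3}\sum_{\substack{c\in\cN\\(c,h)=1}}\frac{\eta(c)\,g(m,c)}{Nc^{1/2+y}}=\rho_\eta\prod_{p\mid h}(1+q^{-1})^{-1}\cdot\bar\eta(m)\,\sy mm^{-2}\prod_p\tau_p(m_p).
\end{equation*}
\end{proposition}

Part (iii) is Patterson's formula for the coefficients of the cubic theta function. It is usually stated without $\eta$ and without coprimality conditions, so we indicate the reduction. We have $\eta(c)g(m,c)=g(um,c)$ for an $S$-unit $u$. For $p\nmid m$, let $D_k$ be the series with index $mp^k$ summed over $c$ prime to $p$. It depends only on $k$ modulo $3$. By \eqref{eq:gauss} and \eqref{eq:gausslocal}, the unrestricted series with indices $m$, $mp$, $mp^2$ are
\begin{equation*}
D_0+g(m,p)q^{-1/2-y}D_1,\qquad D_1+\overline{g(m,p)}q^{-1/2-2y}D_0,\qquad(1-q^{-1-3y})D_2.
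\end{equation*}
Solving this system at $y=1/3$ shows that the condition $p\nmid c$ divides every residue by $1+q^{-1}$.

\section{Main Theorem}\label{sec:main}

\subsection{The Zero-Free Half-Plane}
Let $\pi$ be a unitary cuspidal representation of $GL_2$ over $F$. Let $J_\pi(\sigma,Q,T)$ be the number of Hecke characters $\chi$, with $\chi^6=1$ and conductor of norm at most $Q$, such that $L(s,\pi\otimes\chi)$ has a zero with $\re s\geq\sigma$ and $|\im s|\leq T$. We say that $\pi$ satisfies $\mathrm{D}(\kappa)$ if, for some $C$,
\begin{equation*}
J_\pi(\sigma,Q,T)\ll_\pi Q^{2(1-\sigma)+\frac16-\kappa}\,T^C,\qquad\tfrac12\leq\sigma\leq1,\quad Q,T\geq1.
\end{equation*}
The density hypothesis for this family implies $\mathrm{D}(\kappa)$ for every $\kappa<1/6$.

\begin{theorem}\label{thm:main}
Let $\pi_0$ be a cuspidal automorphic representation of $GL_2$ over $F$ whose central character has finite order, and let $0<\kappa\leq1/20$. Suppose that the twists of $\pi_0$ and of $\pi_0\otimes\alpha^2$ by Hecke characters of finite order satisfy $\mathrm{D}(\kappa)$. Then
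\begin{equation*}
L(s,\pi_0)\neq0\qquad\text{for }\re s>1-\kappa^2/4.
\end{equation*}
\end{theorem}

No uniformity in these twists is required, and the proof uses only finitely many of them.

\begin{corollary}\label{cor:Q}
Let $f$ be a holomorphic or Maass cuspidal newform over $\mathbb{Q}$ which is not induced from $F$. The density hypothesis for the sextic twists of cusp forms on $GL_2$ over $F$ implies that $L(s,f)\neq0$ for $\re s>1-1/1600$, in the analytic normalization.
\end{corollary}

\begin{proof}
The base change $\pi_0$ of $f$ to $F$ is cuspidal, and $L(s,\pi_0)/L(s,f)$ is entire. Apply Theorem~\ref{thm:main} with $\kappa=1/20$.
\end{proof}

\begin{corollary}\label{cor:many}
Let $\pi_0$ be cuspidal with central character of finite order, and suppose that $L(s,\pi_0)$ has a zero with $\re s>1-1/1600$. Then $\pi_0$ has a twist $\pi$ such that, for arbitrarily large $Q$, there are more than $Q^{7/60}$ characters $\chi$ with $\chi^6=1$ and conductor of norm at most $Q$ for which $L(s,\pi\otimes\chi)$ has a zero with $\re s>0.55$.
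\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $\mathrm{D}(1/20)$ fails for some twist $\pi$. The bound in $\mathrm{D}(1/20)$ holds trivially when $Q$ is bounded, and also when $\sigma\leq0.55$, because its exponent then exceeds $1$.
\end{proof}

\subsection{The Convolution with the Theta Function}
From now on $\pi$ is as in Section~\ref{sec:linear}, with $k=2$. Fix $p$. Define numbers $\ell_b(i)$ by the following expansions in powers of $X^{-1}$:
\begin{equation*}
\sum_{i\geq0}\ell_0(i)X^{-i}=\tilde L_p(X^{-1}),\qquad\sum_{i\geq-2}\ell_b(i)X^{-i}=\gamma_{p,-b}(X)\quad(b\geq1).
\end{equation*}
Put $\ell_b(i)=0$ for all other $i$. For $b,l\geq0$ let
\begin{equation*}
P_{b,l}(X)=\sum_i\ell_b(i)\,\overline{g(p^{i+2b},p^l)}\,X^{-i},\qquad H_{b,l}(X)=\frac{(\omega(p)X^2)^l\,P_{b,l}(X)}{\gamma_{p,-b-2l}(X)}.
\end{equation*}

\begin{lemma}\label{lem:local}
{\rm(i)} The function $P_{b,l}(X)/\tilde L_p(X^{-1})$ is a Laurent polynomial. If $6\nmid b+2l$, so is $P_{b,l}(X)$.

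{\rm(ii)} We have $H_{0,l}(X)=\sum_{a\geq0}\lambda(p^a)q^{-a/2}g(p^a,p^l)X^a$.

{\rm(iii)} Let $b\geq1$. If $l\leq2b-2$, then $H_{b,l}(X)=g(p^l,p^l)(\omega(p)X^2)^l$. If $l\geq2b-1$, then $H_{b,l}$ vanishes to order at least $l+2b-1$ at $0$. In both cases $H_{b,l}$ is holomorphic and $O(q^{5l/6})$ for $|X|\leq q^{1/6}$, with an absolute constant.

{\rm(iv)} The function $H_{1,1}(X)/X^2$ is a constant of absolute value $1$, and $H_{1,l}=0$ for $l\geq2$.
\end{lemma}

The proof is given in Section~\ref{sec:local}. Write $H_{b,l}[a]$ for the coefficient of $X^a$. For $a\geq0$ put
\begin{equation*}
B_p(a,0)=\lambda(p^a)q^{-a/3}\tau_p(a),\qquad B_p(a,b)=q^{a/6}\sum_{l=0}^aq^{-5l/6}\tau_p(a+l)H_{b,l}[a]\quad(b\geq1).
\end{equation*}
Define $A_p(a,b)$ by
\begin{equation*}
\sum_aA_p(a,b)X^a=\big(1-\omega(p)^3q^{-1}X^6\big)^{-1}\sum_aB_p(a,b)X^a.
\end{equation*}
The convolution is
\begin{equation*}
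R(z,h;\pi)=\sum_{n\in\cN}A(n,h)Nn^{-z},\qquad A(n,h)=\sy nn^{-2}\sy nh^{-1}\prod_pA_p(n_p,h_p).
\end{equation*}

The definition, Lemma~\ref{lem:local} and Cauchy's inequality give the following properties, with absolute constants.
\begin{enumerate}
\item[(A1)] $A_p(0,b)=1$, $A_p(1,0)=\lambda(p)\overline{G_2}\,q^{-1/2}$ and $A_p(2,0)=0$. For $a\geq3$ we have $A_p(a,0)\ll(1+|\lambda(p)|^2)q^{\vartheta-1}$.
\item[(A2)] If $a<4b-2$, then $A_p(a,b)$ is $\omega(p)^{a/2}$ when $6\mid a$, and $0$ otherwise.
\item[(A3)] $|A_p(2,1)|=q^{-1/2}$, and $A_p(a,1)=0$ for $a=3,4,5$. In all cases $A_p(a,b)\ll a+1$.
\item[(A4)] Replacing $\pi$ by $\pi\otimes\xi$ multiplies $A(n,h)$ by $\xi(n)$, and $\ell_b(i)$ by $\xi(p)^{-i}$.
\end{enumerate}
For (A4), note that all the local series depend only on $\beta_1X$ and $\beta_2X$. It follows that $R(z,h;\pi)$ converges absolutely for $\re z>1/2$, and that $A(n,h)\ll Nn^\varepsilon$ uniformly in $h$.

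\begin{theorem}\label{thm:fe}
Suppose that $\omega$ is angular. For every $h\in\cN$ the function $R(z,h;\pi)$ is moderate in $\mathbb{C}$, and
\begin{equation*}
R(z,h;\pi)=\omega(h)^2\,Nh^{-4z}\sum_{\eta\in\cX}\Gamma_\eta(z,h)\,R(-z,h;\tilde\pi\otimes\eta).
\end{equation*}
The functions $\Gamma_\eta(z,h)$ are periodic in $h$ and moderate for $\re z<0$.
\end{theorem}

\section{The Functional Equation}\label{sec:fe}
In this section we prove Theorem~\ref{thm:fe}. We fix $h$, and implied constants may depend on it.

\subsection{A Double Dirichlet Series}
Put $\ell(n)=\prod_p\ell_{h_p}(n_p)$ for $n\in\cG$. If $\ell(n)\neq0$, then $nh^2\in\cN$. Let $\zeta_h$ be the zeta function of $F$ without its factors at $S$ and at the primes dividing $h$. For $\eta\in\cX$ define
\begin{equation}\label{eq:Z1}
Z_{\pi,\eta}(x,y)=\zeta_h(1+3y)\sum_{n\in\cG}\ell(n)\,\sy nh\,Nn^{x}\,D^-(y+2x,nh^2,\omega\eta).
\end{equation}
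In the description of regions we write $x,y$ for their real parts, and $C$ is a large constant. By Proposition~\ref{prop:kubota}(i), the series converges in
\begin{equation*}
\mathcal{R}_1:\qquad x<-C,\quad x+y>C.
\end{equation*}
Apply Proposition~\ref{prop:kubota}(ii) to each term. By (A4), the factor $(\omega\eta_1)(n)$ replaces $\pi$ by $\pi\otimes\overline{\omega\eta_1}=\tilde\pi\otimes\bar\eta_1$, whose central character is $\bar\omega\eta_1$. After relabeling the characters, we obtain
\begin{equation}\label{eq:Zfe}
Z_{\pi,\eta}(x,y)=\sum_{\eta_1,\eta_2}C_{\eta,\eta_1,\eta_2}(y+2x)\,(\omega\eta_1)(h)^2\,Nh^{-2(y+2x)}\,Z_{\tilde\pi\otimes\bar\eta_1,\eta_2}(-x-y,y),
\end{equation}
where the functions $C_{\eta,\eta_1,\eta_2}$ are independent of $h$ and moderate in the left half-plane.

Next we sum over $n$ first. Fix $c$, and put $d=(hc^2)^{-1}$ and $X_p=\sy pd\,q^{-x}$. By \eqref{eq:gauss},
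\begin{equation}\label{eq:inner}
\sum_n\ell(n)\sy nhNn^x\,\overline{g(nh^2,c)}=\sy cc^{-2}\sy hc^4\prod_pP_{h_p,c_p}(X_p).
\end{equation}
Apply \eqref{eq:linearfe} with $f_p=P_{h_p,c_p}/\gamma_{p,d_p}$. We have
\begin{equation*}
\prod_p(\omega(p)X_p^2)^{-c_p}=\bar\omega(c)\,\sy c{hc^2}^2Nc^{2x},\qquad\sy cc^{-2}\sy hc^4\sy c{hc^2}^2=\sy cc^2.
\end{equation*}
So \eqref{eq:inner} is equal to
\begin{equation}\label{eq:inner2}
\gamma_S(x,d)^{-1}\,\bar\omega(c)\,Nc^{2x}\,\sy cc^2\prod_pH_{h_p,c_p}(X_p).
\end{equation}
By Lemma~\ref{lem:local}(i), \eqref{eq:inner} is a Dirichlet polynomial times the partial $L$-function of a cuspidal representation. Hence it is moderate in $\mathbb{C}$. It is $O(Nc^{1/2})$ for $\re x\leq-1$, and by \eqref{eq:inner2} it is $O(Nc^{2\re x+1}(1+|x|)^{O(1)})$ for $\re x\geq1$, in each vertical strip. By the Phragm\'en--Lindel\"of principle, the sum over $c$ continues $Z_{\pi,\eta}$ to
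\begin{equation*}
\mathcal{R}_2:\qquad y>C,\quad y+2x>C.
\end{equation*}
By \eqref{eq:Zfe}, it also continues to
\begin{equation*}
\mathcal{R}_3:\qquad y>C,\quad y+2x<-C.
\end{equation*}

\subsection{The Residue}
As in Section~\ref{sec:linear}, write
\begin{equation*}
\gamma_S(x,(hc^2)^{-1})=\sum_{\eta\in\cX}\phi_\eta(x,h)\eta(c),\qquad\gamma_S(x,(hc^2)^{-1})^{-1}=\sum_{\eta\in\cX}\phi'_\eta(x,h)\eta(c).
\end{equation*}
The coefficients are periodic in $h$. The functions $\phi_\eta$ are moderate for $\re x<\frac12-\vartheta$, and the functions $\phi'_\eta$ are moderate for $\re x>-\frac12+\vartheta$.

Let $\re x$ and $\re y$ be large. Expand the product in \eqref{eq:inner2} as a sum over $n\in\cN$, and write $c=c_1c_2$, where $c_1$ divides a power of $h$ and $(c_2,h)=1$. By Lemma~\ref{lem:local}(ii) and \eqref{eq:gauss}, the symbols and Gauss sums which involve $c_2$ have product
\begin{equation*}
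\sy{c_2}{c_2}^2\sy{c_1}{c_2}^4\sy n{c_2}^{-2}\prod_{p\nmid h}g(p^{n_p},p^{c_p})=g(c_1n,c_2).
\end{equation*}
Hence $Z_{\pi,\eta}=\sum_{\eta'}\phi'_{\eta'}(x,h)\,Z'_{\eta\eta'}$, where
\begin{multline}\label{eq:Z2}
Z'_\eta(x,y)=L^S(1+3y+6x,\omega^3)\sum_{n,c_1}\frac{\eta(c_1)\sy{c_1}{c_1}^2\sy n{hc_1^2}^{-1}}{Nn^x\,Nc_1^{1/2+y}}\prod_{p\mid h}H_{h_p,(c_1)_p}[n_p]\prod_{p\nmid h}\frac{\lambda(p^{n_p})}{q^{n_p/2}}\\
\times\zeta_h(1+3y)\sum_{(c_2,h)=1}\frac{\eta(c_2)\,g(c_1n,c_2)}{Nc_2^{1/2+y}}.
\end{multline}
The second line is a Kubota series for the set obtained by adding the primes of $h$ to $S$. Its index is the part of $n$ prime to $h$, and it is twisted by one of finitely many cubic characters. By Lemma~\ref{lem:local}(iii), only the terms with $c_1\mid n$ occur. So Proposition~\ref{prop:kubota}(i) continues $y(9y^2-1)Z_{\pi,\eta}$ holomorphically to
\begin{equation*}
\mathcal{R}_4:\qquad x>C,\quad x+y>C.
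\end{equation*}

The convex regions $\mathcal{R}_3,\mathcal{R}_1,\mathcal{R}_2,\mathcal{R}_4$ form a chain in which each meets only its neighbors, and the convex hull of their union is $\mathbb{R}^2$. By Bochner's tube theorem \cite[Theorem 2.5.10]{Ho}, used as in \cite{D-G-H}, the function $y(9y^2-1)Z_{\pi,\eta}$ is entire on $\mathbb{C}^2$. Its product with $\exp(x^2+y^2)$ is bounded on the tube over each compact subset of the union. The same bound holds on the tube over the convex hull of a connected open subset, because the extension of a holomorphic function takes no new values. In particular the residue of $Z_{\pi,\eta}$ at $y=1/3$ is entire in $x$, and it is $O(\exp|x|^2)$ in vertical strips.

We compute this residue in $\mathcal{R}_4$ by Proposition~\ref{prop:kubota}(iii), with $m=c_1n$. We have $\eta(c_1)\bar\eta(c_1n)=\bar\eta(n)$, and by cubic reciprocity
\begin{equation*}
\sy{c_1}{c_1}^2\sy n{hc_1^2}^{-1}\sy{c_1n}{c_1n}^{-2}=\sy nn^{-2}\sy nh^{-1}.
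\end{equation*}
Put $z=x+\frac16$. The sum over $c_1$ in \eqref{eq:Z2} then gives $\prod_pB_p(n_p,h_p)$, and the first factor is $L^S(1+6z,\omega^3)$. Using (A4), we obtain
\begin{equation}\label{eq:res}
\Res_{y=1/3}Z_{\pi,\eta}(z-\tfrac16,y)=\rho(h)\sum_{\eta'}\phi'_{\eta'}(z-\tfrac16,h)\,\rho_{\eta\eta'}\,R(z,h;\pi\otimes\overline{\eta\eta'}),
\end{equation}
where $\rho(h)=\zeta_h(2)\prod_{p\mid h}(1+q^{-1})^{-1}$. Since $\phi$ and $\phi'$ are inverse to each other under convolution on $\cX$, this gives
\begin{equation}\label{eq:resinv}
\rho_1\,\rho(h)\,R(z,h;\pi)=\sum_\eta\phi_\eta(z-\tfrac16,h)\Res_{y=1/3}Z_{\pi,\eta}(z-\tfrac16,y).
\end{equation}
The right hand side is holomorphic for $\re z<\frac23-\vartheta$. Since $\frac23-\vartheta>\frac12$, the function $R(z,h;\pi)$ is entire.

Finally, on the line $y=1/3$ we have $y+2x=2z$, and the map $x\mapsto-x-y$ is $z\mapsto-z$. Substitute \eqref{eq:Zfe} in \eqref{eq:resinv}, and then apply \eqref{eq:res} to $\tilde\pi\otimes\bar\eta_1$ at the point $-z$. The constant $\rho(h)$ cancels, and we obtain the functional equation of Theorem~\ref{thm:fe}. Each $\Gamma_\eta(z,h)$ is a linear combination of products of the form
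\begin{equation*}
\phi(z-\tfrac16,h)\,C(2z)\,\eta_1(h)^2\,\phi'(-z-\tfrac16,h),
\end{equation*}
where the last factor is attached to $\tilde\pi\otimes\bar\eta_1$. These products are periodic in $h$ and moderate for $\re z<0$. So $R(z,h;\pi)$ has polynomial growth on the lines with $|\re z|\geq1$, and by the Phragm\'en--Lindel\"of principle it is moderate in $\mathbb{C}$. This proves Theorem~\ref{thm:fe}.

\section{The $L$-function Represented by the Average}\label{sec:L}

\subsection{The Sum over $h$}
For $m,h\in\cN$ put
\begin{equation*}
E(m,h)=\sy mm^2\sy mh\prod_{p\mid m}G_3(p)/G_1(p)
\end{equation*}
if $m$ is squarefree and prime to $h$, and $E(m,h)=0$ otherwise. A short sum over $m$ will separate $\pi$ from its twists of small conductor. Let $\Psi(n,m)$ be periodic, and let $\xi$ be trivial or angular. Define
\begin{equation*}
\cZ(z,t,r;\pi,\xi,\Psi)=\sum_{n,m,h\in\cN}\Psi(n,m)\,[nm,h]\,\xi(h)\,A(n,h)\,E(m,h)\,Nn^{-z}Nh^{-t}Nm^{-r}.
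\end{equation*}
This series converges absolutely when the three variables have real part greater than $1$. We also use the variables
\begin{equation*}
s=z+t,\qquad w=r+t-\tfrac12,\qquad\theta=1-t.
\end{equation*}

Fix $n$ and a squarefree $m$, and put $Y_p=\xi(p)\sy p{m/n}q^{\theta-1/2}$. By \eqref{eq:recip},
\begin{equation}\label{eq:hsum}
\sum_h[nm,h]\,\xi(h)A(n,h)E(m,h)Nh^{-t}=\sy nn^{-2}\sy mm^2\prod_pf_{n_p,m_p}(Y_p),
\end{equation}
where
\begin{equation*}
f_{a,0}(Y)=\sum_{b\geq0}[p,p]^{ab}A_p(a,b)\,q^{-b/2}Y^b,\qquad f_{a,1}(Y)=A_p(a,0)\,G_3/G_1.
\end{equation*}
By (A2), $f_{a,0}$ is a polynomial if $6\nmid a$, and $(1-q^{-1/2}Y)f_{a,0}$ is a polynomial if $6\mid a$. So \eqref{eq:hsum} is a Dirichlet polynomial times $L^S(t,\xi\psi_{m/n})$. Its only possible pole is a simple pole at $t=1$, when $\xi=1$.

Let $\gamma_j(Y)$ be the function $\gamma_{p,j}$ of the trivial character of $GL_1$. For $\mu=0,1$, define $U_p(a,\mu,v)$, $v\in\mathbb{Z}$, by the expansion
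\begin{equation}\label{eq:U}
f_{a,\mu}(Y)\,\gamma_{\mu-a}(Y)=W(p^{a+\mu})\sum_vU_p(a,\mu,v)\,Y^{a+\mu-v},\qquad|Y|>q^{-1/2}.
\end{equation}
Apply \eqref{eq:linearfe} to \eqref{eq:hsum}, and write $\gamma^\xi_S$ for the factor $\gamma_S$ of $\xi$. Cubic reciprocity gives $\sy nn^{-2}\sy mm^2\sy{nm}{m/n}=\sy{nm}{nm}^3$. Using the second identity of \eqref{eq:recip}, we find that for $\re\theta>1$ the product of \eqref{eq:hsum} and $Nn^{-z}Nm^{-r}$ is
\begin{equation}\label{eq:dual}
\gamma_S^\xi(\tfrac12-\theta,m/n)\,W(nm)\sum_{u\in\cG}V(n,m,u),
\end{equation}
where
\begin{equation*}
V(n,m,u)=\xi(nm/u)\,\sy u{n/m}\,Nn^{1/2-s}Nm^{-w}Nu^{1/2-\theta}\prod_pU_p(n_p,m_p,u_p).
\end{equation*}
No symbol links two primes of $nm$ any longer. Expand the periodic factor in characters of finite order:
\begin{equation}\label{eq:c}
\Psi(n,m)\,\gamma_S^\xi(\tfrac12-\theta,m/n)\,W(nm)=\sum_{\xi_1,\xi_2}c_{\xi_1,\xi_2}(\theta)\,\xi_1(n)\xi_2(m).
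\end{equation}
The sum is finite, and its coefficients are moderate for $\re\theta>0$.

Let $d\in\cN$ be sixth-power free and put $Q_d=\prod_{p\mid d}q$. The characters $\chi_d$ are distinct, the conductor of $\chi_d$ has norm $\asymp Q_d$, and there are $O(Q^{1+\varepsilon})$ values of $d$ with $Q_d\leq Q$. Let $\Omega$ be the region
\begin{equation*}
\re s>\tfrac12,\qquad\re w\geq\tfrac{19}{20},\qquad\tfrac17\leq\re\theta\leq\tfrac{21}{20},\qquad\re(2s+\theta)\geq2.
\end{equation*}
The last condition is equivalent to $\re z\geq\frac12\re\theta$.

\begin{lemma}\label{lem:euler}
In the part of $\Omega$ where $\re s$, $\re w$ and $6\re\theta$ exceed $1$, we have
\begin{equation*}
\sum_{n,m}\ \sum_{u\in d\cG^6}\xi_1(n)\xi_2(m)V(n,m,u)=\frac{L^S(w,\xi\xi_2\bar\chi_d)\,L^S(6\theta,\bar\xi^6)}{L^S(s,\pi\otimes\nu\xi\xi_1\chi_d)}\,\cE_d(s,w,\theta),
\end{equation*}
and the sum of the absolute values of the terms is $O(Q_d^{-\re\theta+\varepsilon})$. The function $\cE_d$ is holomorphic on $\Omega$, and it is $O(Q_d^{-\re\theta+\varepsilon})$ there when $\re s\geq\frac12+\varepsilon$. If $S$ contains all primes of norm less than a certain absolute constant, then $\cE_1$ has no zeros in $\Omega$.
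\end{lemma}

The proof is given in Section~\ref{sec:euler}.

\subsection{The Contribution of the Sixth Powers}
A \emph{test function} is a function $\Phi(z,t,r)$ which is holomorphic for $\re z>0$ and which is $O(\exp(-c(|z|^2+|t|^2+|r|^2)))$, for some $c>0$, when the real parts lie in a compact subset of this domain. For large $K$ put $M=K^{\kappa/2}$ and
\begin{equation*}
I(K;\pi,\xi,\Psi,\Phi)=\int_{(2)}\int_{(2)}\int_{(2)}\Phi(z,t,r)\,K^{2z+t}M^r\,\cZ(z,t,r;\pi,\xi,\Psi)\,dz\,dt\,dr.
\end{equation*}

\begin{proposition}\label{prop:asymp}
Let $0<\kappa\leq1/20$, and suppose that $\pi\otimes\nu\xi\xi_1$ satisfies $\mathrm{D}(\kappa)$ for every $\xi_1$ of finite order.

{\rm(i)} If $\xi$ is angular, then $I\ll K^{7/6-\kappa^2/2+\varepsilon}M^{2/3}$.

{\rm(ii)} Let $\xi=1$, $\Psi(n,m)^{-1}=\gamma_S^\xi(\frac13,m/n)W(nm)$ and $\Phi(z,1,r)=0$. Then, for a constant $c_S\neq0$,
\begin{equation*}
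I=c_SK^{-5/6}M^{2/3}\int_{(2)}\Phi(s-\tfrac56,\tfrac56,\tfrac23)\frac{\cE_1(s,1,\frac16)}{L^S(s,\pi\otimes\nu)}K^{2s}\,ds+O\big(K^{7/6-\kappa^2/2+\varepsilon}M^{2/3}\big),
\end{equation*}
where $\cE_1$ is formed with $\xi_1=\xi_2=1$.
\end{proposition}

\begin{proof}
For each $n$ and $m$, move the $t$-integral to $\re t=-1/20$. In neither case do we cross a pole. Insert \eqref{eq:dual} and \eqref{eq:c}. By Lemma~\ref{lem:euler} the resulting sum converges absolutely. Up to sign, $I/(K^{7/6}M^{2/3})$ is therefore the sum over $\xi_1$, $\xi_2$ and $d$ of
\begin{equation}\label{eq:term}
\iiint\Phi\,c_{\xi_1,\xi_2}\,\cE_d\,\frac{L^S(w,\xi\xi_2\bar\chi_d)L^S(6\theta,\bar\xi^6)}{L^S(s,\pi\otimes\nu\xi\xi_1\chi_d)}\,K^{2s-2}(KM)^{\theta-1/6}M^{w-1}\,ds\,dw\,d\theta,
\end{equation}
where we may take $\re s=\re w=2$ and $\re\theta=21/20$.

Fix $\xi_1,\xi_2$ and a small $\varepsilon$. Let $\sigma_d$ be the maximum of $1/2$ and the real parts of the zeros of $L^S(s,\pi\otimes\nu\xi\xi_1\chi_d)$ with $|\im s|\leq2\log K$. Apply the Borel--Carath\'eodory and three circles theorems to its logarithm, on discs centered on the line $\re s=2$, as in \cite[\S14.2]{Ti}. This gives
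\begin{equation}\label{eq:inverse}
L^S(s,\pi\otimes\nu\xi\xi_1\chi_d)^{-1}\ll(Q_dK)^\varepsilon,\qquad\re s\geq\sigma_d+\varepsilon,\quad|\im s|\leq\log K.
\end{equation}
Divide the values of $d$ into finitely many classes $\sigma\leq\sigma_d<\sigma+\varepsilon$, with $\frac12\leq\sigma\leq1$. By $\mathrm{D}(\kappa)$ and the trivial bound, the number of $d$ in a class with $Q_d\leq Q$ is
\begin{equation}\label{eq:count}
\ll Q^{\varrho+\varepsilon}K^\varepsilon,\qquad\varrho=\min\big(1,\ 2-2\sigma+\tfrac16-\kappa\big).
\end{equation}

\emph{Case 1: $d\neq1$ and $\sigma<1-\kappa/8$.} Move the integrals to $\re w=1+\varepsilon$ and $\re\theta=\max(\frac16,\varrho)+4\varepsilon$. Then move the part of the $s$-contour with $|\im s|\leq\log K$ to $\re s=\sigma+2\varepsilon$, joining it to the line $\re s=2$ by horizontal segments. We stay in $\Omega$, because $2\sigma+\varrho\geq2$. The sum over $d$ converges by Lemma~\ref{lem:euler}, \eqref{eq:inverse} and \eqref{eq:count}. The part with $|\im s|\geq\log K$ is negligible by the decay of $\Phi$. Up to a factor $K^{O(\varepsilon)}$, the rest is bounded by $K^{2\sigma-2}\leq K^{-\kappa/4}$ if $\varrho\leq\frac16$, and otherwise by
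\begin{equation*}
K^{2\sigma-2+\varrho-1/6}M^{5/6}\leq K^{-\kappa+5\kappa/12}.
\end{equation*}

\emph{Case 2: $d=1$ or $\sigma\geq1-\kappa/8$.} Move the integrals to $\re s=1+\varepsilon$, $\re w=1-\kappa$ and $\re\theta=\frac16+\varepsilon$. The convexity bound gives $L^S(w,\xi\xi_2\bar\chi_d)\ll Q_d^{\kappa/2+\varepsilon}(1+|w|)$. In these classes $\varrho\leq\frac16-\frac34\kappa$, so the sum of $Q_d^{-1/6+\kappa/2+\varepsilon}$ is $O(K^\varepsilon)$. The new integrals contribute
\begin{equation*}
\ll K^{O(\varepsilon)}M^{-\kappa}=K^{-\kappa^2/2+O(\varepsilon)}.
\end{equation*}

In Case 2 we cross a pole, at $w=1$, only if $\xi\xi_2\bar\chi_d=1$. This does not happen if $\xi$ is angular, which proves (i). If $\xi=1$, it happens exactly when $d=1$ and $\xi_2=1$. In the residue, move the $\theta$-integral to $\re\theta=1/7$. The new integral is $O(K^{-1/42+2\varepsilon})$, and we cross the pole of $\zeta^S(6\theta)$ at $\theta=1/6$. By the choice of $\Psi$, the coefficient $c_{\xi_1,1}(\frac16)$ is $1$ if $\xi_1=1$ and $0$ otherwise. This gives the main term in (ii).
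\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $S$ so large that $\pi_0$ is unramified outside $S$ and the last assertion of Lemma~\ref{lem:euler} holds. Put $\pi=\pi_0\otimes\bar\nu$. Its central character $\omega$ is $\alpha^2$ times a character of finite order, so it is angular. Let $I=I(K;\pi,1,\Psi,\Phi)$, with $\Psi$ as in Proposition~\ref{prop:asymp}(ii) and
\begin{equation*}
\Phi(z,t,r)=(1-t)\exp(z^2+t^2+r^2).
\end{equation*}

We bound $I$ by means of the functional equation. Move the $t$-integral to $\re t=10$. Expand $\Psi(n,m)[nm,h]$ in characters of $n$, with coefficients periodic in $m$ and $h$. By (A4), the sum over $n$ becomes a finite combination of the functions $R(z,h;\pi\otimes\xi_1)$, with $\xi_1$ of finite order. For each $m$ and $h$, move the $z$-integral to $\re z=-2$ and apply Theorem~\ref{thm:fe}. Put
\begin{equation*}
z^*=-z,\qquad t^*=t+4z.
\end{equation*}
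Then $\re z^*=\re t^*=2$, so all the sums converge absolutely again. The essential point is that
\begin{equation*}
2z^*+t^*=2z+t.
\end{equation*}
After expanding the periodic factors once more, we find that $I$ is a finite sum of integrals $I(K;\pi^*,\xi^*,\Psi^*,\Phi^*)$, whose data do not depend on $K$. Here $\pi^*$ is a twist of $\tilde\pi$ by a character of finite order, $\xi^*\omega^{-2}$ has finite order, and
\begin{equation*}
\Phi^*(z^*,t^*,r)=\Gamma(-z^*)\,\Phi(-z^*,t^*+4z^*,r)
\end{equation*}
with $\Gamma$ moderate in the left half-plane. So $\Phi^*$ is a test function.

Up to twists of finite order, we have $\xi^*=\alpha^4$, $\pi^*=\pi_0\otimes\alpha^{-1}$ and $\pi^*\otimes\nu\xi^*=\pi_0\otimes\alpha^2$. Hence Proposition~\ref{prop:asymp}(i) applies, and $I\ll K^{7/6-\kappa^2/2+\varepsilon}M^{2/3}$. Comparing this with Proposition~\ref{prop:asymp}(ii), we obtain
\begin{equation*}
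\int_{(2)}\frac{\exp((s-\frac56)^2)\,\cE_1(s,1,\frac16)}{L^S(s,\pi_0)}\,K^{2s}\,ds\ll K^{2-\kappa^2/2+\varepsilon}\qquad(K\rightarrow\infty).
\end{equation*}
As $K\rightarrow0$, this integral is $O(K^C)$ for every $C$, as one sees by moving the line to the right. Its Mellin transform in $K^2$ therefore continues $\cE_1(s,1,\frac16)/L^S(s,\pi_0)$ holomorphically to $\re s>1-\kappa^2/4$. In this half-plane the point $(s,1,\frac16)$ lies in $\Omega$, so the numerator does not vanish. Hence $L^S(s,\pi_0)$ has no zeros there. The local factors at $S$ have no zeros, and the theorem follows.

\section{Proof of Lemma~\ref{lem:local}}\label{sec:local}
Write $\omega=\omega(p)$ and $\lambda_a=\lambda(p^a)$, so that $\ell_0(i)=\omega^{-i}\lambda_iq^{-i/2}$. We use \eqref{eq:gausslocal} throughout. If $6\nmid b+2l$, then either $3\nmid l$ or $6\nmid b$. In both cases $P_{b,l}$ is a monomial. The remaining cases of (i) appear in the computations below.

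\emph{Case 1: $b=0$.} For $l=0$ we have $P_{0,0}=\tilde L_p(X^{-1})$ and $H_{0,0}=L_p(X)$. If $3\nmid l$, then $P_{0,l}=\omega^{1-l}\lambda_{l-1}\overline{G_{2l}}X^{1-l}$ and $\gamma_{p,-2l}=\omega\overline{G_{2l}}^{\,2}X^2$. So $H_{0,l}=\lambda_{l-1}G_{2l}X^{l-1}$, which is (ii).

Let $3\mid l$ and $l>0$. The Hecke relations give
\begin{equation*}
\sum_{a\geq l}\lambda_a(q^{-1/2}X)^{a-l}=(\lambda_l-\omega\lambda_{l-1}q^{-1/2}X)L_p(X).
\end{equation*}
So the right hand side of (ii) is $X^lL_p(X)\Pi(X)$, where
\begin{equation*}
\Pi(X)=(1-q^{-1})\lambda_l+q^{-1}\lambda_1\lambda_{l-1}-q^{-1/2}\lambda_{l-1}(X^{-1}+\omega X).
\end{equation*}
The same computation for $\tilde\pi$, in the variable $X^{-1}$, gives $P_{0,l}=\omega^{-l}X^{-l}\tilde L_p(X^{-1})\Pi(X)$. This proves (i) and (ii) in this case.

\emph{Case 2: $b\geq1$ and $l\leq2b-2$.} Here $i+2b\geq l$ for all $i\geq-2$. So $P_{b,l}=g(p^l,p^l)\gamma_{p,-b}$. This is zero unless $3\mid l$, and then $\gamma_{p,-b-2l}=\gamma_{p,-b}$. Parts (i) and (iii) follow.

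For the other cases, note that $L_p(X)$ is holomorphic for $|X|\leq q^{1/6}$. On the circle $|X|=q^{1/6}$, the functions $L_p(X)^{\pm1}$ and $\tilde L_p(X^{-1})^{\pm1}$ are bounded, and so are the sums of the absolute values of the terms of their expansions. In particular $1/\gamma_{p,j}\ll1$ on this circle for every $j$. To bound $H_{b,l}$, it is therefore enough to show that $P_{b,l}\ll q^{l/2}$ on the circle.

\emph{Case 3: $6\nmid b$ and $l\geq2b-1$.} Only $i=-2$ occurs, so $P_{b,l}=0$ for $l\geq2b$. For $l=2b-1$ it is $X^2$ times a constant of absolute value at most $q^{(l-1)/2}$, which gives the bound. Every $\gamma_{p,j}$ has a double zero at $X=0$, and it has no other zero in $|X|\leq q^{1/6}$. So $H_{b,l}$ is holomorphic in this disc and vanishes to order at least $2l=l+2b-1$. For $b=l=1$ we get $H_{1,1}=\omega G_{-1}^2\overline{G_2}G_3^{-2}X^2$. This proves (iv).

\emph{Case 4: $6\mid b$, $b\geq1$ and $l\geq2b-1$.} Put $i_0=l-1-2b$. Only $i\geq i_0$ occur. Since $|g(p^k,p^l)|\leq q^{l/2}$ and $\sum_i|\ell_b(i)X^{-i}|\ll1$ on the circle, the bound holds. If $3\nmid l$, only $i=i_0$ occurs, and $H_{b,l}$ is a monomial of degree $2l-i_0-2=l+2b-1$.

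If $3\mid l$, then $i_0\geq-1$, and $P_{b,l}$ is a multiple of $\gamma_{p,0}$ plus a linear combination of the $X^{-i}$ with $-2\leq i\leq i_0$. So $P_{b,l}(X)/\tilde L_p(X^{-1})$ is a Laurent polynomial whose exponents are at least $-i_0-2$. The function $H_{b,l}$ is its product with $(\omega X^2)^lL_p(X)$. It is holomorphic in the disc and vanishes to order at least $2l-i_0-2=l+2b-1$. \qed

\section{Proof of Lemma~\ref{lem:euler}}\label{sec:euler}
For $u\in d\cG^6$ we have $\sy up=\sy dp$. So the sum is an Euler product. Its factor at $p$ is
\begin{equation}\label{eq:factor}
\sum_{a\geq0}\ \sum_{\mu=0,1}\ \sum_{v\equiv d_p\ (6)}U_p(a,\mu,v)\,\xi_1(p)^a\xi_2(p)^\mu\xi(p)^{a+\mu-v}\sy dp^{a-\mu}\,q^{a(1/2-s)-\mu w+v(1/2-\theta)}.
\end{equation}
In estimates, we write $s,w,\theta,z,r$ for their real parts. In $\Omega$ we have $z\geq\theta/2$ and $r=w+\theta-\frac12>0$. All constants in the local estimates are absolute.

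First we list the terms with small $a$. By \eqref{eq:U}, (A1)--(A3) and \eqref{eq:mobius},
\begin{gather*}
U_p(0,0,v)=q^{-v/2}\quad(v\geq0),\qquad U_p(0,1,0)=1,\\
U_p(1,0,0)=\lambda(p)q^{-1/2}\,\overline{G_2}\,G_{-1}/G_3=-\lambda(p)\nu(p)q^{-1/2},\qquad|U_p(2,0,0)|=q^{-1}.
\end{gather*}
For these four pairs $(a,\mu)$ no other $v$ occurs, and $U_p(2,1,v)=0$.

Now consider the remaining pairs. Let $\|f\|$ be the sum of the absolute values of the terms of a Laurent series $f$ at $|Y|=q^{\theta-1/2}$. The terms of \eqref{eq:factor} with given $(a,\mu)$ have total absolute value at most $q^{-az-\mu r}\|f_{a,\mu}\gamma_{\mu-a}\|$. For $(a,\mu)=(1,1)$ this is
\begin{equation}\label{eq:e1}
\ll q^{\vartheta-z-w-\theta}\max(1,q^{\theta-1})\leq q^{\vartheta-19/20-3\theta/2}\max(1,q^{\theta-1}).
\end{equation}
Let $a\geq3$ and put $\Delta=\max(1,q^{\theta-1/2})$. By (A2), the polynomial $f_{a,0}$, or $(1-q^{-1/2}Y)f_{a,0}$ if $6\mid a$, has degree at most $a$. So
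\begin{equation*}
\|f_{a,\mu}\gamma_{\mu-a}\|\ll\Delta\sum_{b=0}^a|A_p(a,b)|\,q^{b(\theta-1)}.
\end{equation*}
By (A1), the terms with $b=0$ contribute in all
\begin{equation}\label{eq:e2}
\ll(1+|\lambda(p)|^2)\,q^{\vartheta-1-3\theta/2}\Delta.
\end{equation}
By (A2) and (A3), the terms with $b\geq1$ have $a\geq6$. They contribute
\begin{equation}\label{eq:e3}
\ll\Delta\sum_{a\geq6}\sum_{b=1}^aa\,q^{-a\theta/2+b(\theta-1)}\ll q^{-1-\theta}.
\end{equation}
In fact, the double sum is $O(q^{-1-2\theta})$ if $\frac17\leq\theta\leq1$, and $O(q^{3\theta-6})$ if $1\leq\theta\leq\frac{21}{20}$.

Since $\vartheta=7/64$ and $\theta\geq1/7$, each of \eqref{eq:e1}, \eqref{eq:e2} and \eqref{eq:e3} is $O((1+|\lambda(p)|^2)q^{-21/20})$. Since $|\lambda(p)|\leq2q^\vartheta$, each of them is also $O(q^{-\theta})$.

If $p\mid d$, then $v\neq0$ in \eqref{eq:factor}. Hence \eqref{eq:factor} is $O(q^{-\theta})$, even with absolute values. If $p\nmid d$, it is equal to
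\begin{equation*}
1-\frac{\lambda(p)\,(\nu\xi\xi_1\chi_d)(p)}{q^{s}}+\frac{(\xi\xi_2\bar\chi_d)(p)}{q^{w}}+\frac{\bar\xi(p)^6}{q^{6\theta}}+O\big(q^{-2\re s}+(1+|\lambda(p)|^2)q^{-21/20}\big),
\end{equation*}
where now $s,w,\theta$ are complex. This gives the bound for the sum of the absolute values. After division by the Euler factor of the quotient of $L$-functions in the lemma, the factor at $p\mid d$ is still $O(q^{-\re\theta})$, and the factor at $p\nmid d$ is
\begin{equation*}
1+O\big((1+|\lambda(p)|^2)(q^{-2\re s}+q^{-21/20})\big).
\end{equation*}
The product $\cE_d$ of these factors converges absolutely, uniformly in the part of $\Omega$ where $\re s\geq\frac12+\varepsilon$, and it is $O(Q_d^{-\re\theta+\varepsilon})$ there. If $q$ exceeds an absolute constant, the last displayed factor is not zero. So $\cE_1$ has no zeros when $S$ is large enough. \qed

\end{document}
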